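# The Simes Inequality for All Pairwise Comparisons of Normal Means, with an Application to Hommel's Procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hommel's and Hochberg's procedures are often used to compare all pairs of means in a one-way layout. Their justification is Simes' inequality, whose standard proofs require positive dependence conditions that do not cover pairwise differences. We prove the inequality for two-sided pairwise comparisons in the balanced normal layout with known variance, for every number of means, every configuration of means, and every level $\alpha\le 0.05$. Both procedures therefore control the familywise error rate in the strong sense. For estimated variances and unequal sample sizes we obtain the same conclusion under an explicit comparison of two critical values, which holds, for example, for 20 groups of three observations at level 0.05. The proof uses a version of Simes' inequality that is valid under arbitrary Gaussian correlation.

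## 1. Introduction

### 1.1. A motivating example: Comparing every treatment with every other

Which of $k$ treatments differ from one another? A common analysis computes a two-sided $p$-value for each pair of treatments and then adjusts for multiplicity. The adjustments of Hochberg (1988) and Hommel (1988) are attractive because they use only the $p$-values and reject everything that Bonferroni's correction rejects. Standard software offers both for this purpose.

Both rest on an inequality of Simes (1986). If $P_{(1)}\le\dots\le P_{(m)}$ are the ordered $p$-values of the true null hypotheses, the inequality reads

$$
\mathbb P\{P_{(r)}\le r\alpha/m\text{ for some }r\}\le\alpha. \tag{1}
$$

Simes proved it for independent $p$-values. Pairwise comparisons are far from independent, since $\binom k2$ differences are determined by $k-1$ of them.

### 1.2. Simes' inequality under dependence

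Without assumptions on dependence, the left side of (1) can exceed $\alpha$ by a factor of order $\log m$ (Hommel, 1983). The inequality holds for two two-sided normal tests (Hochberg and Rom, 1995; Samuel-Cahn, 1996), under multivariate total positivity (Sarkar, 1998), and under positive regression dependence (Benjamini and Yekutieli, 2001).

Whether it holds for arbitrarily correlated two-sided normal tests is open. Zhang (2026) proves it for each fixed $m$ below an unspecified level depending on $m$, and for $m=3$ at levels near 0.05. He also treats large families with bounded dependence neighborhoods or small independent blocks.

Pairwise comparisons are a familiar family left unresolved by these results. Williams, Jones and Tukey (1999) applied the procedure of Benjamini and Hochberg (1995) to them with support from simulation. When all means are equal, the validity of that procedure is exactly (1). Benjamini and Yekutieli (2001) noted that their theory does not cover pairwise comparisons, and Yekutieli (2008) proposed a modified procedure.

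### 1.3. The difficulty posed by chains

Suppose that the sample means satisfy $X_i>X_j>X_l$ and that both consecutive differences are significant. Strengthening the evidence that $j$ exceeds $l$ moves $X_j$ upward, which weakens the evidence that $i$ exceeds $j$. Such a *chain* breaks the monotonicity behind the usual proof of (1).

A chain also forces the third difference, $X_i-X_l$, to be at least twice the critical difference. Unless the number of rejections is very large, that comparison is then significant even after Bonferroni's correction.

### 1.4. Accommodating any number of means

In §3 we show, for any correlation matrix, that (1) holds if one counts only rejections supported by statistics whose signs agree with their correlations. Combined with the observation about chains, this proves (1) for moderate numbers of means, including designs with estimated variance or unequal sample sizes.

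For larger numbers of means an exceptional event remains, on which hundreds of true hypotheses are significant at once. In §4 we bound its probability in the balanced layout with known variance. We then show that the bound of §3 leaves more than this amount of the level unused. The result, Theorem 5, is inequality (1) for every $k$ and every $\alpha\le0.05$, with no remainder term. Section 5 gives the consequences for multiple comparisons.

## 2. Simes' test in the one-way layout

### 2.1. The model

Let $X_1,\dots,X_k$, $k\ge3$, be independent, with $X_i\sim N(\mu_i,\sigma^2v_i)$ and known $v_i>0$. Let $\hat\sigma=\sigma S$, where $\nu S^2\sim\chi^2_\nu$ independently of the $X_i$. Known variance corresponds to $\nu=\infty$ and $S=1$. The layout is *balanced* if the $v_i$ are equal. The hypothesis $\mu_i=\mu_j$ is tested with

$$
T_{ij}=\frac{X_i-X_j}{\hat\sigma d_{ij}},\qquad d_{ij}=(v_i+v_j)^{1/2}.
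$$

Its $p$-value is $p(|T_{ij}|)$, where $p(x)=\mathbb P(|t_\nu|\ge x)$.

Equality of means partitions $\{1,\dots,k\}$ into *classes*. The true hypotheses are the pairs within a class. Let $E$ be the set of these pairs, let $m=|E|$, and let $\kappa$ be the size of the largest class. We assume $m\ge1$, as otherwise no false rejection is possible. Since $\kappa(\kappa-1)\le2m$,

$$
\kappa\le1+\sqrt{2m}. \tag{2}
$$

### 2.2. Witnesses for rejection

Fix $0<\alpha<1$, put $a=\alpha/m$, and define $c_1>\dots>c_m>0$ by

$$
p(c_r)=ra.
$$

Call a nonempty set $W\subseteq E$ a *witness* if $|T_e|\ge c_{|W|}$ for every $e\in W$. Let $R$ be the largest size of a witness, with $R=0$ if there is none. A witness of size $r$ exists exactly when $P_{(r)}\le ra$. Thus (1) says that $\mathbb P(R\ge1)\le\alpha$.

## 3. Aligned witnesses

### 3.1. An inequality for arbitrary correlation

In this subsection $E$ may be any set of $m$ indices, and $T_e=Y_e/S$. Here $Y$ is a centered Gaussian vector, independent of $S$, with unit variances and an arbitrary correlation matrix $(\rho_{ef})$, possibly singular.

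Call a witness $W$ *aligned* if

$$
\rho_{ef}T_eT_f\ge0\qquad\text{for all }e,f\in W.
$$

Every witness of size one is aligned. Let $\mathcal A$ be the event that an aligned witness exists. Let $K_e$ be the largest size of an aligned witness containing $e$, with $K_e=0$ if there is none. Put $w_e=1/K_e$ when $K_e>0$, and $w_e=0$ otherwise.

**Proposition 1.** *For every correlation matrix, every $\nu$ and every $0<\alpha<1$, we have $\mathbb E w_e\le a$ for all $e$, and*

$$
\mathbb P(\mathcal A)\le\sum_{e\in E}\mathbb E w_e\le\alpha. \tag{3}
$$

*Proof.* The bound on $\mathbb Ew_e$ follows the self-consistency argument of Blanchard and Roquain (2008), with the conditioning for $t$-statistics used by Fithian and Lei (2022). Alignment supplies the monotonicity that this argument needs.

If $W$ is an aligned witness of maximum size, then $K_e=|W|$ for each $e\in W$. Hence $\sum_e w_e\ge1$ on $\mathcal A$, which gives the first inequality in (3).

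Fix $e$, and set

$$
D=(S^2+Y_e^2/\nu)^{1/2},\qquad U_f=\frac{Y_f-\rho_{ef}Y_e}{D},\qquad h(x)=(1+x^2/\nu)^{1/2},
$$

with $D=h=1$ when $\nu=\infty$. Write $T_e=\varepsilon x$, where $x=|T_e|$. The Gaussian residuals are independent of $(Y_e,S)$. Also, $D$, $x$ and $\varepsilon$ are independent, because the sum and the ratio of independent chi-squared variables are independent. Therefore $x$ is independent of $(U,\varepsilon)$.

Condition on $(U,\varepsilon)$. Every statistic is now a function of $x$:

$$
T_f(x)=h(x)\left\{\varepsilon\rho_{ef}\frac{x}{h(x)}+U_f\right\}.
$$

Suppose that $W\ni e$ is an aligned witness at some value of $x$. For $f\in W$, let $\varepsilon_f$ be the sign of $T_f$ there. Alignment gives $\varepsilon_f\varepsilon\rho_{ef}\ge0$. Since $h(x)$ and $x/h(x)$ are nondecreasing, $\varepsilon_fT_f$ stays positive and does not decrease as $x$ grows. So $W$ remains an aligned witness, and $K_e(x)$ is nondecreasing in $x$.

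Let $s$ be the smallest positive value of this function. It exists because $K_e(c_1)\ge1$. By the definition of a witness, $K_e(x)=s$ implies $x\ge c_s$. By monotonicity, $K_e(x)>0$ then also implies $x\ge c_s$. Consequently

$$
w_e\le \frac{\mathbf 1\{x\ge c_s\}}{s},\qquad 
\mathbb E(w_e\mid U,\varepsilon)\le\frac{p(c_s)}s=a. \tag{4}
$$

Taking expectations and summing over $e$ completes the proof. ∎

### 3.2. Alignment in pairwise comparisons

Return to the one-way layout. Each pair has an *upper end*, the index with the larger $X_i$, and a *lower end*. Orient each statistic as upper minus lower. Two distinct oriented statistics are negatively correlated exactly when the lower end of one is the upper end of the other. Thus a witness is aligned exactly when none of its indices serves as both an upper and a lower end.

Define

$$
\lambda=\min_{i,j,l\text{ distinct}}\frac{d_{ij}+d_{jl}}{d_{il}},\qquad r_0=\frac{p(c_1/\lambda)}{a}.
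$$

In a balanced layout, $\lambda=2$.

**Proposition 2.** *In the model of §2.1,*

$$
\mathbb P(R\ge1)\le\mathbb P(\mathcal A)+\mathbb P(R>r_0). \tag{5}
$$

*In particular, Simes' inequality holds whenever*

$$
\lambda c_m\ge c_1. \tag{6}
$$

*Proof.* Suppose $1\le R\le r_0$, and take a witness $W$ of size $R$. If it is aligned, then $\mathcal A$ occurs. Otherwise it contains pairs $\{i,j\}$ and $\{j,l\}$ with $X_i>X_j>X_l$. These three indices belong to one class, so $\{i,l\}\in E$. Moreover,

$$
T_{il}=\frac{d_{ij}T_{ij}+d_{jl}T_{jl}}{d_{il}}\ge\lambda c_R\ge c_1,
$$

where the last inequality is equivalent to $R\le r_0$. The single pair $\{i,l\}$ is therefore an aligned witness. This proves (5).

Under (6) we have $r_0\ge m$, so the last term of (5) vanishes and Proposition 1 applies. ∎

### 3.3. A special case: Moderately many means

The critical value $c_m$ is that of a single level-$\alpha$ test and does not depend on $m$. Hence (6) holds for every configuration of means provided that

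$$
p(\lambda c_m)\le\alpha\Big/\binom k2. \tag{7}
$$

This can be checked before any data are seen. For a balanced layout at $\alpha=0.05$, it holds in the following cases, among others.

| Error degrees of freedom $\nu$ | 20 | 40 | 120 | $\infty$ |
|---|---|---|---|---|
| Number of means | $k\le14$ | $k\le20$ | $k\le27$ | $k\le34$ |

At a fixed level, (7) fails for large $k$. Equations (3) and (5) then give only $\alpha$ plus a remainder, which we now remove.

## 4. The balanced layout with any number of means

Throughout this section the layout is balanced, the variance is known, and $\alpha\le0.05$. If $\kappa=2$, every witness is aligned and (1) follows from Proposition 1. If $r_0\ge m$, it follows from Proposition 2. It remains to consider

$$
\kappa\ge3,\qquad r_0<m. \tag{8}
$$

Write $u=c_1$, so that $a=p(u)$ and $r_0=p(u/2)/a$. Appendix A shows that, under (8),

$$
c_m>1.959,\qquad u>3.918,\qquad a<10^{-4},\qquad r_0\ge a^{-2/3},\qquad m\ge2u. \tag{9}
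$$

We also use the normal hazard bounds of Gordon (1941). With $\phi$ the standard normal density,

$$
x\le H(x):=-\frac{d}{dx}\log p(x)=\frac{2\phi(x)}{p(x)}\le x+\frac1x,\qquad x>0. \tag{10}
$$

### 4.1. Bounding the probability of a large witness

**Proposition 3.** *Under the assumptions of this section,*

$$
\mathbb P(R>r_0)\le\kappa\exp(-2.04\,r_0/\kappa).
$$

*Proof.* We split a dependent sum into sums of independent terms, as in Hoeffding (1963) and Janson (2004).

Number the members of each class $0,1,2,\dots$, and color each pair in $E$ by the sum of its two numbers modulo $\kappa$. Pairs of the same color are disjoint, so their statistics are independent.

Fix $r\le m$. Let $N$ count the pairs with $|T_e|\ge c_r$, and let $N_j$ count those of color $j$. Then $\mathbb EN=mra=\alpha r$. For $\theta>0$, Hölder's inequality gives

$$
\mathbb Ee^{\theta N/\kappa}\le\prod_{j=0}^{\kappa-1}\bigl(\mathbb Ee^{\theta N_j}\bigr)^{1/\kappa}\le\exp\{(e^\theta-1)\alpha r/\kappa\}.
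$$

Taking $\theta=\log(1/\alpha)$ in Markov's inequality,

$$
\mathbb P(R=r)\le\mathbb P(N\ge r)\le\exp\left\{-\frac r\kappa\left(\log\frac1\alpha-1+\alpha\right)\right\}\le e^{-2.04r/\kappa}.
$$

Sum over $r>r_0$, and use $(1-e^{-2.04/\kappa})^{-1}\le1+\kappa/2.04\le\kappa$. ∎

### 4.2. Bounding the unused part of the level

Equality in (4) requires $K_e$ to equal $s$ for almost all $x\ge c_s$. When the class has a third member, widening the gap between the two ends of $e$ can make a further comparison significant. The next proposition quantifies the resulting saving.

**Proposition 4.** *Under (8), every pair $e$ in a largest class satisfies*

$$
\mathbb Ew_e\le a-0.036\,a^2/m.
$$

*Consequently, $\mathbb P(\mathcal A)\le\alpha-0.72\,\kappa a^3$.*

*Proof.* Let $V_i=(X_i-\mu_i)/(\sigma\sqrt{2v_i})$. These variables are independent $N(0,1/2)$, and $T_{ij}=V_i-V_j$ within a class.

Condition on which end of $e$ is the upper one. Call it $b$, and call the lower end $l$. Condition also on all $V_i$ with $i\notin\{b,l\}$. Write

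$$
V_b=M+x/2,\qquad V_l=M-x/2.
$$

The variables $M$ and $x$ are independent, $M\sim N(0,1/4)$, and $x$ has tail function $p$. Let $z$ be the index with the largest $V_i$ among the other members of the class, and put $y=V_z$.

Write $K(M,x)$ for $K_e$, and let $s(M)$ be the smallest positive value of $K(M,\cdot)$. In an aligned witness containing $e$, the index $b$ is only an upper end and $l$ is only a lower end. Raising $V_b$ and lowering $V_l$ therefore preserves that witness. Hence

$$
K(M',x')\ge K(M,x)\qquad\text{whenever }x'\ge x+2|M'-M|. \tag{11}
$$

Put $\eta=1/(10u)$ and $\delta=4.5\eta$. Call $M$ *tight* if, with $s=s(M)$,

$$
K(M,c_s+\eta)=K(M,c_s+10\eta)=s.
$$

*Step 1: If $M$ is not tight, the expectation of $w_e$ over $x$ is at most $a-0.32a/m$.*

The function $K(M,\cdot)$ is nondecreasing and takes no value strictly between $0$ and $s$. So there are two cases.

If $K(M,c_s+\eta)=0$, then (9) and (10) bound the expectation by

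$$
\frac{p(c_s+\eta)}s\le ae^{-0.19/u}\le a\left(1-\frac{0.18}u\right)\le a-\frac{0.32a}m.
$$

Otherwise $K(M,c_s+1/u)\ge s+1$. In this case $s+1\le m$, and (4) improves to

$$
a-\frac{p(c_s+1/u)}{s(s+1)}.
$$

On $[c_s,c_s+1/u]$ we have $H\le u+2/u$. Therefore

$$
p(c_s+1/u)\ge sa\,e^{-1-2/u^2}\ge0.32\,sa,
$$

and the claim follows again.

*Step 2: The points of $I=[y-u/2,\,y]$ that are not tight have Lebesgue measure at least $\delta$.*

It suffices to show that every translate of $\delta\mathbb Z$ contains a point of $I$ that is not tight. Suppose that all points of one translate lying in $I$ are tight.

If two neighboring points satisfied $s(M)>s(M')$, then $c_{s(M')}>c_{s(M)}$. Since $10\eta=\eta+2\delta$, (11) would give

$$
K(M',c_{s(M')}+10\eta)\ge K(M,c_{s(M)}+\eta)=s(M)>s(M'),
$$

contrary to tightness. So all these points share one value $s$.

The condition

$$
\frac{c_s-10\eta}2\le y-M<\frac{c_s-\eta}2 \tag{12}
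$$

defines a half-open interval of length $\delta$. It lies in $I$ because $10\eta<c_s\le u$. Take the point $M$ of the translate that satisfies (12), and let $W\ni e$ be an aligned witness of size $s$ at $x=c_s+\eta$. At this value of $x$,

$$
0<V_z-V_l<c_s,\qquad 0<V_b-V_z\le5.5\eta<c_s.
$$

Neither $\{z,l\}$ nor $\{b,z\}$ belongs to $W$. By the choice of $z$, it is then the upper end of every pair in $W$ that contains it.

Now increase $x$ to $c_s+10\eta$. The set $W$ is still an aligned witness, and (12) gives $V_z-V_l\ge c_s$. Adding the pair $\{z,l\}$ preserves alignment, since $z$ is only an upper end and $l$ is only a lower end. We obtain an aligned witness of size $s+1$ containing $e$. This contradicts the tightness of $M$.

*Step 3: Averaging.*

If $0\le y\le u/2$, then $I\subseteq[-u/2,u/2]$. On this interval the density of $M$ is

$$
2\phi(2M)\ge2\phi(u)\ge ua,
$$

by (10). By Step 2, the conditional probability that $M$ is not tight is then at least $\delta ua=0.45a$.

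To bound the probability that $0\le y\le u/2$, let $q=\mathbb P(V_1>u/2)$. Then $2q^2\le\mathbb P(|V_1-V_2|>u)=a$. By (2),

$$
\mathbb P(y>u/2)\le(\kappa-2)q\le\sqrt{2m}\sqrt{a/2}=\sqrt\alpha<\tfrac14.
$$

Since $\mathbb P(y\ge0)\ge1/2$, we have $\mathbb P(0\le y\le u/2)\ge1/4$.

Use Step 1 on the event just described, and (4) elsewhere. This gives

$$
a-\mathbb Ew_e\ge\frac14\cdot0.45a\cdot\frac{0.32a}m=\frac{0.036\,a^2}m.
$$

Finally, a largest class contains $\binom\kappa2\ge\kappa$ pairs, and $1/m=a/\alpha\ge20a$. Summing in (3) yields $\mathbb P(\mathcal A)\le\alpha-0.72\kappa a^3$. ∎

### 4.3. Combining the two bounds

**Theorem 5.** *Consider a balanced normal one-way layout with known variance. For every number of means, every configuration of means, and every $0<\alpha\le0.05$, the two-sided $p$-values of the $m$ true pairwise hypotheses satisfy*

$$
\mathbb P\{P_{(r)}\le r\alpha/m\text{ for some }r\}\le\alpha.
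$$

*Proof.* We may assume (8). By (2) and (9),

$$
\kappa\le1+\sqrt{0.1/a}\le0.327\,a^{-1/2}.
$$

Since $r_0\ge a^{-2/3}$, it follows that $2.04\,r_0/\kappa\ge6.2\,a^{-1/6}$. Propositions 2, 3 and 4 now give

$$
\mathbb P(R\ge1)\le\alpha-\kappa\left\{0.72\,a^3-\exp(-6.2\,a^{-1/6})\right\}.
$$

Put $L=\log(1/a)>9.2$. Since $\log(1/0.72)<0.33$, the expression in braces is positive provided that

$$
6.2\,e^{L/6}\ge3L+0.33.
$$

At $L=9.2$ the left side exceeds $28.7$ and the right side is $27.93$. For $L\ge9.2$ the derivative of the left side exceeds $4.7$, while that of the right side is $3$. The inequality therefore holds throughout. ∎

The bound is attained when $\kappa=2$, since the true null $p$-values are then independent.

## 5. Familywise error control for pairwise comparisons

Hommel's procedure applies the closure principle of Marcus, Peritz and Gabriel (1976) to Simes' test. It rejects a hypothesis only if Simes' test rejects every collection of hypotheses that contains it.

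**Corollary 6.** *Assume either the conditions of Theorem 5, or the model of §2.1 together with (7). Applied to all $\binom k2$ two-sided comparisons, Hommel's and Hochberg's procedures have familywise error rate at most $\alpha$ for every configuration of means.*

*Proof.* If Hommel's procedure rejects a true hypothesis, then Simes' test rejects the collection $E$ of all true hypotheses. By Theorem 5 or Proposition 2, this has probability at most $\alpha$. Every rejection made by Hochberg's procedure is also made by Hommel's (Hommel, 1989). ∎

The proof uses only the collection $E$, which comes from a partition of the means. It therefore also covers the more powerful closed procedure that consults only collections arising from partitions.

When all means are equal, the false discovery rate of the Benjamini–Hochberg procedure is $\mathbb P(R\ge1)$. Under the same conditions it too is at most $\alpha$.

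## 6. Concluding remarks

Proposition 1 needs positive correlation only within the set of statistics that supports a rejection, after their observed signs are taken into account. For pairwise comparisons, a failure of alignment produces an unusually large difference, and that difference nearly always supports a rejection by itself.

The results have limits. With estimated variance, unequal sample sizes, or $\alpha>0.05$, we have proved (1) for all configurations only under (7). Outside that range, Propositions 1 and 2 give the bound $\alpha+\mathbb P(R>r_0)$. We have not proved false discovery rate control for the Benjamini–Hochberg procedure when some means differ, nor Simes' inequality for arbitrary two-sided Gaussian tests.

## Appendix A. Normal tail calculations

We prove (9), using the tabulated values

$$
p(1.959)>0.05,\qquad p(3.918)<10^{-4}.
$$

The first gives $c_m>1.959$. The assumption $r_0<m$ means that $p(u/2)<\alpha$. Hence $u>2c_m>3.918$, and so $a<10^{-4}$.

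Next, let $g(c)=3\log p(c)-\log p(2c)$. Since $0.05^3>10^{-4}$, we have $g(1.959)>0$. By (10), for $c\ge1.959$,

$$
g'(c)=2H(2c)-3H(c)\ge c-3/c>0.
$$

Taking $c=u/2$ gives $p(u/2)\ge a^{1/3}$, that is, $r_0\ge a^{-2/3}$.

Finally, $a=p(u)\le e^{-u^2/2}$, so

$$
m>r_0\ge e^{u^2/3}\ge u^4/18\ge2u.
$$

## References

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. B* **57**, 289–300.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29**, 1165–1188.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* **2**, 963–992.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* **50**, 3091–3118.

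Gordon, R. D. (1941). Values of Mills' ratio of area to bounding ordinate and of the normal probability integral for large values of the argument. *Ann. Math. Statist.* **12**, 364–366.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* **75**, 800–802.

Hochberg, Y. and Rom, D. (1995). Extensions of multiple testing procedures based on Simes' test. *J. Statist. Plann. Inference* **48**, 141–152.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58**, 13–30.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. *Biom. J.* **25**, 423–430.

Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. *Biometrika* **75**, 383–386.

Hommel, G. (1989). A comparison of two modified Bonferroni procedures. *Biometrika* **76**, 624–625.

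Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* **24**, 234–248.

Marcus, R., Peritz, E. and Gabriel, K. R. (1976). On closed testing procedures with special reference to ordered analysis of variance. *Biometrika* **63**, 655–660.

Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative? *Biometrika* **83**, 928–933.

Sarkar, S. K. (1998). Some probability inequalities for ordered MTP₂ random variables: a proof of the Simes conjecture. *Ann. Statist.* **26**, 494–504.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73**, 751–754.

Williams, V. S. L., Jones, L. V. and Tukey, J. W. (1999). Controlling error in multiple comparisons, with examples from state-to-state differences in educational achievement. *J. Educ. Behav. Stat.* **24**, 42–69.

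Yekutieli, D. (2008). False discovery rate control for non-positively regression dependent test statistics. *J. Statist. Plann. Inference* **138**, 405–415.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
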